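\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bo}{\mathfrak b}
\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathbf B}

\begin{document}

\title[The Kostant Conjecture Beyond the Adjoint Module]{Whittaker Functionals and the Kostant Clifford Algebra Conjecture Beyond the Adjoint Module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Let $\g$ be a simple Lie algebra, $\h$ a Cartan subalgebra and $V$ a simple finite dimensional module. The Harish-Chandra map, followed by evaluation at $\lambda\in\h^*$, carries the canonical filtration of $(V\otimes U(\g))^\g$ to a filtration on the zero weight space of $V$. Joseph proved the Kostant Clifford algebra conjecture by computing this filtration for the adjoint module at almost all multiples of $\rho$.

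We compute it for every $V$ and every $\lambda$. For the adjoint module we also express the answer through the Langlands dual of $\g$, and construct free generators of the analogue Zhelobenko invariants. For $\g$ simply-laced we find all non-trivial modules to which Joseph's statement extends unchanged: they are the adjoint module and, in type $A$, the hook modules and their duals. We also solve the corresponding problem at the single point $\rho$, which answers a question of Kusumastuti and Moreau in the simply-laced case.

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero.

\subsection{}\label{1.1}

Let $\g=\n^-\oplus\h\oplus\n^+$ be a simple Lie algebra of rank $\ell$, with positive roots $\Delta^+$, simple roots $\pi=\{\alpha_i\}_{i\in I}$, fundamental weights $\varpi_i$, exponents $m_i$ and Chevalley generators $x_i,y_i,h_i$. Let $W$ be the Weyl group, $s_i$ the simple reflections, and $\rho$ (resp.\ $\rho^\vee$) the half sum of the positive roots (resp.\ coroots). The height of a weight $\mu$ is $\hgt\mu=\mu(\rho^\vee)$. We identify $\g$ with $\g^*$ and $\h$ with $\h^*$ by the invariant form giving long roots square length $2$. Put $e=\sum_i x_i$.

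The Langlands dual $\g^\vee$ has Cartan subalgebra $\h^*$ and a principal s-triple $(e^\vee,2\rho,f^\vee)$. Put $\F^m(\h)=\{h\in\h\mid(\ad e^\vee)^{m+1}h=0\}$.

Throughout, $V$ is a simple finite dimensional $\g$ module whose zero weight space $V_0$ is non-zero. Let $\varphi_\lambda$ be the Harish-Chandra projection of $U(\g)$ along $\n^-U(\g)+U(\g)\n^+$, followed by evaluation at $\lambda\in\h^*$. With $\Phi_\lambda=\mathrm{Id}\otimes\varphi_\lambda$ and $\F$ the canonical filtration of $U(\g)$, set
$$\F^m_\lambda(V_0)=\Phi_\lambda\big((V\otimes\F^mU(\g))^\g\big),\qquad \F_e^m(V_0)=\{v\in V_0\mid e^{m+1}v=0\}.$$
The second of these is the Brylinski-Kostant filtration \cite{Br}.

\subsection{}\label{1.2}

The main result of Joseph's paper \cite{J2} concerns $V=\g$. It states that
\begin{equation}\F^m_{s\rho}(\h)=\F^m(\h),\quad\forall m\in\mathbb N,\tag{1}\end{equation}
for $s$ outside a finite set, which is located by the Parthasarathy-Ranga Rao-Varadarajan (PRV) determinant. The case $s=1$ is the Kostant Clifford algebra conjecture. It had been settled in type $A$ by Bazlov \cite{B}, and was also deduced from \cite{J1} by Alekseev and Moreau \cite{AM}. Since then Kusumastuti and Moreau \cite{KM} have given another proof in types $A$ and $C$, and a version for certain symmetric pairs has been obtained in \cite{CGKP}.

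For $\g$ simply-laced the obvious extension of (1) to other modules is
\begin{equation}\F^m_{s\rho}(V_0)=\F_e^m(V_0),\quad\forall m\in\mathbb N.\tag{$K_s$}\end{equation}
Alekseev found that $(K_1)$ fails for the $27$ dimensional module of $\mathfrak{sl}(3)$; see \cite[3.3]{J1}. The problem of finding the modules for which it holds is raised in \cite[1.5]{KM}.

\subsection{}\label{1.3}

We first give the correct extension of (1). Let $D_\lambda$ act on the weight space $V_\mu$ by the scalar
$$D_\lambda(\mu)=(\lambda+\rho,\mu)-\tfrac12(\mu,\mu).$$
Theorem \ref{3.3} shows, for all $\g$ and $V$, that
\begin{equation}\F^m_\lambda(V_0)=\{v\in V_0\mid (D_\lambda^{-1}e)^{m+1}v=0\}\tag{2}\end{equation}
off an explicit finite union of hyperplanes. It also determines $\F^m_\lambda(V_0)$ on these hyperplanes.

For the adjoint module the Langlands dual controls the filtration on the whole of $\h^*$. Grade $\g^\vee$ by the eigenvalues of $\ad\rho$, and write $X_0$ for the degree zero part of $X$. Theorem \ref{4.3} shows that for every $\lambda$
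\begin{equation}\F^m_\lambda(\h)=\big\{X_0\ \big|\ X\in\g^\vee_0\oplus\dots\oplus\g^\vee_m,\ \ [e^\vee+\lambda+\rho,X]=X-X_0\big\}.\tag{3}\end{equation}
On the line $k\rho$ we recover (1), and we obtain the filtration at the exceptional values of $s$ as well.

Finally let $\g$ be simply-laced and $V$ non-trivial. Theorem \ref{5.1} shows that $(K_s)$ holds for infinitely many $s$ exactly when $V$ is the adjoint module, or $\g=\mathfrak{sl}(n)$ and $V$ or $V^*$ is given by a hook partition $(Nn-j,1^j)$. For $(K_1)$ the list is the same, with $N=1$.

\subsection{}\label{1.4}

From \cite{J2} we use only the description of the image of the Harish-Chandra map, recalled in \ref{2.3}. In particular (1) is not assumed.

Several of our devices come from elsewhere. The Casimir computation in \ref{3.2} is the one behind the equation of \cite{ABRR} and the Toda recursion for Whittaker vectors \cite{E}. Maps $M(\lambda)\to V\otimes M(\lambda')$ between Verma modules and their tensor products were applied to the Brylinski-Kostant filtration in \cite{JLZ}, and were related to the affine Grassmannian in \cite{GR}. The construction of Section 4 is modelled on the linearized Miura transformation (see \cite{F}), and was also suggested by the indexing of the Zhelobenko monoid by positive roots in \cite{J1}. The exterior products in \ref{5.2} imitate Solomon's description of invariant differential forms. Sums over chains similar to those of \ref{5.3} occur in \cite{BKK}.

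\section{Generators and Their Leading Terms}

\subsection{}\label{2.1}

View $(V\otimes S(\g))^\g$ as the space of covariants, that is, of equivariant polynomial maps $\g\to V$. By Kostant \cite{K2} it is free over $S(\g)^\g$ on $r=\dim V_0$ homogeneous elements $\bar J_1,\dots,\bar J_r$, whose values at any regular element of $\g$ are linearly independent. Let $d_j=\deg\bar J_j$, let $J_j\in(V\otimes U(\g))^\g$ be the symmetrization of $\bar J_j$, and let $Z(\g)$ be the centre of $U(\g)$. Induction on $m$ gives
\begin{equation}(V\otimes\F^mU(\g))^\g=\bigoplus_{d_j\le m}\F^{m-d_j}Z(\g)\,J_j.\tag{4}\end{equation}
Thus $\F^m_\lambda(V_0)$ is spanned by the $\Phi_\lambda(J_j)$ with $d_j\le m$.

\subsection{}\label{2.2}

The symmetric algebra version of our problem is well understood (\cite{Br}, \cite[3.2]{J1}). If $\bar J$ is a homogeneous covariant of degree $d$, then $\exp(te)\bar J(\rho^\vee)=\bar J(\rho^\vee-te)$, so
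\begin{equation}e^d\bar J(\rho^\vee)=(-1)^dd!\,\bar J(e),\qquad e^{d+1}\bar J(\rho^\vee)=0.\tag{5}\end{equation}
As $\rho^\vee$ and $e$ are both regular, this proves the following.

\begin{lemma}
The $\bar J_j(\rho^\vee)$ with $d_j\le m$ form a basis of $\F^m_e(V_0)$.
\end{lemma}

\subsection{}\label{2.3}

For $J\in(V\otimes U(\g))^\g$ define a polynomial map $Q_J:\h^*\to V_0$ by $Q_J(\nu)=\Phi_{\nu-\rho}(J)$. The map $Q_{J_j}$ has degree $d_j$ and leading term $\bar J_j|_\h$.

Write $V_0=\bigoplus_{n\geq 0}V_0^{i,n}$, where $V_0^{i,n}$ is the part lying in the sum of the $(2n+1)$ dimensional simple modules for $kx_i+kh_i+ky_i$. The reflection $s_i$ acts on $V_0^{i,n}$ by $(-1)^n$. Let $\mathscr Z(V)$ be the set of polynomial maps $Q:\h^*\to V_0$ whose component in each $V_0^{i,n}$ has the form
$$(h_i-1)(h_i-2)\cdots(h_i-n)\,P,\qquad P\text{ polynomial},\quad P(s_i\nu)=P(\nu).$$
These are the analogue Zhelobenko invariants, translated by $\rho$. We need two known facts.

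First, $J\mapsto Q_J$ is a bijection onto $\mathscr Z(V)$, by \cite[2.3, Thm.\ 2.4]{J2}. Hence the $Q_{J_j}$ form a basis of $\mathscr Z(V)$ over $S(\h)^W$. Second, by \cite{PRV} one has, up to a non-zero scalar,
\begin{equation}\det(Q_{J_1},\dots,Q_{J_r})=\prod_{\alpha\in\Delta^+}\prod_{n\ge1}(\alpha^\vee-n)^{\dim V_{n\alpha}}.\tag{6}\end{equation}
The degree of this polynomial is $\sum d_j$, since the leading terms of the $Q_{J_j}$ are independent at $\rho$.

\subsection{}\label{2.4}

\begin{lemma}
Let $Q_1,\dots,Q_r\in\mathscr Z(V)$ have degrees $\delta_1,\dots,\delta_r$. Suppose that their leading terms are linearly independent at $\rho$ and that $\sum\delta_j$ is the degree of (6). Then they form a basis of $\mathscr Z(V)$ over $S(\h)^W$, and for every $\lambda$ the space $\F^m_\lambda(V_0)$ is spanned by the $Q_j(\lambda+\rho)$ with $\delta_j\le m$.
\end{lemma}

\begin{proof}
The determinant of the $Q_j$ is non-zero of the same degree as (6). So the matrix expressing them through the $Q_{J_j}$ has constant non-zero determinant, and they form a basis. Independence of the leading terms gives $\deg\sum a_jQ_j=\max(\deg a_j+\delta_j)$, and likewise for the $Q_{J_j}$. Hence both spaces in the last assertion equal $\{Q(\lambda+\rho)\mid Q\in\mathscr Z(V),\ \deg Q\le m\}$.
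\end{proof}

\section{The Basic Identity for an Arbitrary Module}

\subsection{}\label{3.1}

Let $\chi$ be the character of $U(\n^-)$ with $\chi(y)=(e,y)$ for $y\in\n^-$. Let $M(\lambda)$ be the Verma module with highest weight vector $v_\lambda$. Define the Whittaker functional $\psi$ on $M(\lambda)$ by $\psi(uv_\lambda)=\chi(u)$ for $u\in U(\n^-)$. Given an invariant $J=\sum v_a\otimes u_a$, put
$$\Psi_\lambda(J)=\sum\psi(u_av_\lambda)\,v_a\in V.$$
This is polynomial in $\lambda$, and its zero weight component is $\Phi_\lambda(J)$. Put $V^+=\bigoplus_{\mu\in\mathbb N\pi}V_\mu$, and let $V^+_{\le m}$ be its part of height at most $m$.

\begin{lemma}
For every $\lambda$ the vectors $\Psi_\lambda(J_j)$ lie in $V^+$ and are linearly independent. A linear combination of them lies in $V^+_{\le m}$ if and only if it involves only indices with $d_j\le m$.
\end{lemma}

\begin{proof}
Expand the second factor of $J_j$ in Poincar\'e-Birkhoff-Witt monomials $u$ in a Chevalley basis, ordered as $U(\n^-)U(\h)U(\n^+)$. These have length at most $d_j$, and a monomial of weight $-\mu$ is paired with a vector of $V_\mu$.

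If $\psi(uv_\lambda)\neq0$, then $u$ involves only the $y_i$ and the $h_i$. So $\mu\in\mathbb N\pi$ and $\hgt\mu\le d_j$, with equality exactly when $u$ is a product of $d_j$ of the $y_i$. In that case $\psi(uv_\lambda)$ is the value at $e$ of the symbol of $u$. The symbols of the other monomials of length $d_j$ vanish at $e$. Hence $\Psi_\lambda(J_j)$ lies in $V^+_{\le d_j}$, and its component of height $d_j$ is $\bar J_j(e)$. These components are linearly independent by \ref{2.1}.
\end{proof}

\subsection{}\label{3.2}

\begin{prop}
For every invariant $J$ and every $\lambda$, the vector $v=\Psi_\lambda(J)$ satisfies
\begin{equation}(e+D_\lambda)v=0.\tag{7}\end{equation}
\end{prop}

\begin{proof}
For $\alpha\in\Delta^+$ choose $x_\alpha\in\g_\alpha$ and $x^\alpha\in\g_{-\alpha}$ with $(x_\alpha,x^\alpha)=1$ and $x_{\alpha_i}=x_i$. The Casimir element acts on a vector of weight $\xi$ as $(\xi,\xi+2\rho)+2\sum x^\alpha x_\alpha$. Therefore $\sum x^\alpha x_\alpha$ acts on $M(\lambda)_{\lambda-\mu}$ by $D_\lambda(\mu)$.

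Since $J$ is invariant, $w=\sum v_a\otimes u_av_\lambda$ has weight $\lambda$ and is killed by $\n^+$. Thus
$$(D_\lambda\otimes1)w=\sum_\alpha(1\otimes x^\alpha x_\alpha)w=-\sum_\alpha(x_\alpha\otimes x^\alpha)w.$$
Now apply $1\otimes\psi$, noting that $\chi(x^\alpha)$ is $1$ if $\alpha$ is simple and $0$ otherwise.
\end{proof}

\subsection{}\label{3.3}

\begin{thm}
Let $\lambda\in\h^*$ and $m\in\mathbb N$.

(i) If $D_\lambda(\mu)\ne0$ for every non-zero weight $\mu$ of $V^+$, then
$$\F^m_\lambda(V_0)=\{v\in V_0\mid(D_\lambda^{-1}e)^{m+1}v=0\}.$$

(ii) For arbitrary $\lambda$, the space $\F^m_\lambda(V_0)$ consists of the zero weight components of the vectors $v(0)$, where $v(t)\in V^+_{\le m}[t]$ runs over the solutions of $(e+D_{\lambda+t\rho})v(t)=0$.
\end{thm}

\begin{proof}
(i) Separating heights, we see that the solutions of (7) in $V^+$ are the vectors $\sum_{n\ge0}(-D_\lambda^{-1}e)^nv$ with $v\in V_0$. They form a space of dimension $r$, so the $\Psi_\lambda(J_j)$ are a basis of it, by \ref{3.1} and \ref{3.2}. The solution attached to $v$ lies in $V^+_{\le m}$ exactly when $(D_\lambda^{-1}e)^{m+1}v=0$. By Lemma \ref{3.1} these solutions are spanned by the $\Psi_\lambda(J_j)$ with $d_j\le m$. Take zero weight components and use \ref{2.1}.

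(ii) As $(\rho,\mu)\neq0$ for non-zero $\mu\in\mathbb N\pi$, the above argument applies to $\lambda+t\rho$ over $k(t)$. So each solution has the form $v(t)=\sum_{d_j\le m}a_j(t)\Psi_{\lambda+t\rho}(J_j)$ with $a_j\in k(t)$. No $a_j$ has a pole at $0$, because the $\Psi_\lambda(J_j)$ are linearly independent. Conversely each $\Psi_{\lambda+t\rho}(J_j)$ with $d_j\le m$ is a solution. The vectors $v(0)$ therefore form the span of the $\Psi_\lambda(J_j)$ with $d_j\le m$, and we conclude as before.
\end{proof}

\section{The Adjoint Module and the Langlands Dual}

\subsection{}\label{4.1}

Choose Chevalley generators $e_i,f_i$ of $\g^\vee$ with $e^\vee=\sum e_i$. Then $[e_i,f_i]=\alpha_i$ and $[\nu,e_i]=h_i(\nu)e_i$ for $\nu\in\h^*$. Let $\n^\vee,\bo^\vee,\n^\vee_-,\bo^\vee_-$ be the parts of $\g^\vee$ of degree $>0$, $\ge0$, $<0$, $\le0$ respectively, and let $p$ be the projection onto $\n^\vee$ along $\bo_-^\vee$.

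By \cite{K1}, $\g^\vee$ is a direct sum of $\ell$ simple modules $M_a$ for the principal s-triple, with highest weight vectors $z_a\in\g^\vee_{m_a}$. Let $\sigma:\n^\vee\to\bo^\vee$ be the right inverse of $\ad e^\vee$ which has degree $-1$ and maps each $M_a\cap\n^\vee$ into $M_a$. Put $\zeta_a=\sigma^{m_a}z_a$. The $\zeta_a$ with $m_a\le m$ form a basis of $\F^m(\h)$.

Fix $c\in k$. For $x=e^\vee+y$ with $y\in\bo^\vee_-$, put
$$L(x)=\{X\in\bo^\vee\mid[x,X]-cX\in\bo^\vee_-\},\qquad T=\sigma p\,(c-\ad y).$$
The condition defining $L(x)$ says that $[e^\vee,X-TX]=0$. Since $T$ strictly lowers degrees, $L(x)$ has the basis
$$X_a(x)=\sum_{n\ge0}T^nz_a,\qquad a=1,\dots,\ell.$$

The group $\mathbf U=\exp(\ad\n^\vee_-)$ acts on $e^\vee+\bo^\vee_-$, and on $\bo^\vee$ identified with $\g^\vee/\n^\vee_-$. As $(\ad x-c)\n_-^\vee\subset\bo^\vee_-$, we have $uL(x)=L(ux)$ for $u\in\mathbf U$. By \cite[Thm.\ 1.2]{K3} the action map $\mathbf U\times(e^\vee+\ker\ad f^\vee)\to e^\vee+\bo^\vee_-$ is an isomorphism of varieties. Writing $x=ux'$ accordingly, define
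$$Y_a(x)=uX_a(x'),\qquad q_a(\nu)=Y_a(e^\vee+\nu)_0\quad(\nu\in\h^*).$$
The map $Y_a$ is $\mathbf U$ equivariant and polynomial in $x$ and $c$, and $Y_a(x)$ equals $z_a$ plus terms of lower degree. So the $Y_a(x)$ with $m_a\le m$ form a basis of the part of $L(x)$ of degree at most $m$.

\subsection{}\label{4.2}

\begin{prop}
Take $c=1$. Then $q_a$ belongs to $\mathscr Z(\g)$, has degree $m_a$, and satisfies
\begin{equation}q_a(t\rho)=(1-t)(1-2t)\cdots(1-m_at)\,\zeta_a.\tag{8}\end{equation}
\end{prop}

\begin{proof}
Let $P_i(\nu)$ be the coefficient of $e_i$ in $Y_a(e^\vee+\nu)$. The coefficient of $e_i$ in the equation defining $L(e^\vee+\nu)$ gives
$$h_i(q_a(\nu))=(h_i(\nu)-1)P_i(\nu).$$
The element $u=\exp(h_i(\nu)\ad f_i)$ sends $e^\vee+\nu$ to $e^\vee+s_i\nu$. It preserves the sum of the positive root spaces other than $ke_i$. Modulo $\n_-^\vee$ it fixes $\h^*$ and sends $e_i$ to $e_i-h_i(\nu)\alpha_i$. Equivariance of $Y_a$ therefore gives
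$$P_i(s_i\nu)=P_i(\nu),\qquad q_a(s_i\nu)-q_a(\nu)\in k\alpha_i.$$
For the adjoint module $V_0^{i,1}=k\alpha_i$ and $V_0^{i,0}=\alpha_i^\perp$. So these relations say that $q_a\in\mathscr Z(\g)$.

To bound the degree, let $c$ vary and display it as a superscript. For $t\ne0$ let $\gamma$ be the automorphism of $\g^\vee$ acting on $\g^\vee_n$ by $t^{-n}$. It normalizes $\mathbf U$, and $x\mapsto t\gamma x$ preserves $e^\vee+\ker\ad f^\vee$. Replacing $(x,c)$ by $(t\gamma x,tc)$ replaces $T$ by $\gamma T\gamma^{-1}$. Hence $X_a^{tc}(t\gamma x)=t^{m_a}\gamma X^c_a(x)$, and the same holds for $Y_a$. This gives $q_a^{tc}(t\nu)=t^{m_a}q_a^c(\nu)$, so $\deg q_a\le m_a$.

Finally take $c=1$ and $x=e^\vee+t\rho$. Then $x=ux'$ with $u\in\exp(k\ad f^\vee)$ and $x'\in e^\vee+kf^\vee$. All the operators involved respect the decomposition $\bigoplus M_a$, so $X_a(x)$ and $Y_a(x)$ both span $L(x)\cap M_a$. Having the same top component, they are equal. At $x$ the operator $T$ acts on $\g_n^\vee$, for $n\geq 1$, as $(1-nt)\sigma$. This gives (8), and also shows that $\deg q_a=m_a$.
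\end{proof}

\subsection{}\label{4.3}

From now on $c=1$.

\begin{thm}
(i) The maps $q_1,\dots,q_\ell$ form a basis of $\mathscr Z(\g)$ over $S(\h)^W$.

(ii) Formula (3) holds for all $\lambda\in\h^*$ and all $m\in\mathbb N$.

(iii) If $s=-1+1/n$ with $n$ a positive integer, then $\F^m_{s\rho}(\h)=\F^{\min(m,n-1)}(\h)$. For all other $s$ one has $\F^m_{s\rho}(\h)=\F^m(\h)$.
\end{thm}

\begin{proof}
By (8) the leading terms of the $q_a$ are independent at $\rho$. Also $\sum m_a=|\Delta^+|$ is the degree of (6). So Lemma \ref{2.4} gives (i), and shows that $\F^m_\lambda(\h)$ is spanned by the $q_a(\lambda+\rho)$ with $m_a\le m$. Now (iii) follows from (8) with $t=s+1$.

For $X\in\bo^\vee$ we have $[e^\vee+\nu,X]\in\n^\vee$. Thus $X\in L(e^\vee+\nu)$ if and only if $[e^\vee+\nu,X]=X-X_0$, and (ii) follows from the last sentence of \ref{4.1}.
\end{proof}

\section{The Modules Satisfying the Kostant Conjecture}

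In this section $\g$ is simply-laced, so $\rho=\rho^\vee$, and $V$ has highest weight $\omega\ne0$. We write $t=s+1$.

\subsection{}\label{5.1}

Let $N\ge1$ be the largest integer such that $N$ times a root is a weight of $V$. Let $\theta$ be the highest root.

For $\mathfrak{sl}(n)$ write $\omega=(\omega_1,\dots,\omega_n)$ with sum zero. The partial sums of $\omega$ form a concave sequence, so $N=\min(\omega_1,-\omega_n)$. Thus $V$ or $V^*$ is the Schur module of a partition $\kappa$ of $Nn$ with $\kappa_n=0$ and $\kappa_1\ge2N$. We call $\kappa$ a \emph{shape} of $V$. We call $V$ a \emph{hook module} if it has a shape $(Nn-j,1^j)$, where $0\le j\le n-2$.

In types $D$ and $E$ the root $\theta$ is a fundamental weight $\varpi_{i_0}$. The vector $\omega-\frac12(\omega,\theta)\theta$ lies in the span of the $\alpha_i$ with $i\ne i_0$ and is dominant for them, so it is a non-negative combination of them. Hence $\lfloor(\omega,\theta)/2\rfloor\theta$ is a weight of $V$. In these types we therefore have
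\begin{equation}(\mu,\alpha)\le(\omega,\theta)\le2N+1\quad\text{for every weight $\mu$ of $V$ and every root $\alpha$.}\tag{9}\end{equation}

\begin{thm}
(i) If $V$ is the adjoint module or a hook module, then $(K_s)$ holds exactly when (6) does not vanish at $(s+1)\rho$.

(ii) For any other non-trivial $V$, $(K_s)$ holds for at most finitely many $s$.

(iii) $(K_1)$ holds if and only if $V$ is the adjoint module or a hook module with $N=1$.
\end{thm}

We prove (i) in \ref{5.2}. The remaining modules are excluded in \ref{5.3} and \ref{5.4} when $N\ge2$, and in \ref{5.5} and \ref{5.6} when $N=1$. Diagram automorphisms preserve $e$, $\rho$ and the Harish-Chandra map, so we may twist $V$ by them.

\subsection{}\label{5.2}

\begin{proof}[Proof of Theorem \ref{5.1}(i)]
We claim that for some $n_0\geq 1$ there is an identification $V_0=\bigwedge^{n_0}\h$ under which, for every $i$,
$$V_0^{i,N}=\alpha_i\wedge{\textstyle\bigwedge^{n_0-1}}\alpha_i^\perp,\qquad V_0^{i,N-1}={\textstyle\bigwedge^{n_0}}\alpha_i^\perp.$$
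For the adjoint module take $n_0=N=1$. For the hook $(Nn-j,1^j)$ only $V_0^{i,N}$ and $V_0^{i,N-1}$ can be non-zero, since a subpartition of size $2N$ with at most two rows is $(2N)$ or $(2N-1,1)$. For $j\geq 1$ the module $S^{Nn-j}k^n\otimes\bigwedge^jk^n$ is the sum of the hooks with parameters $j$ and $j-1$. Its space of weight $(N,\dots,N)$ is $\bigwedge^jk^n=\bigwedge^j\h\oplus\bigwedge^{j-1}\h$ as a module for the permutation matrices. By induction on $j$, and twisting by $\det^{-N}$, we obtain
$$V_0\cong\sgn^N\otimes{\textstyle\bigwedge^j}\h\cong\sgn^{N-1}\otimes{\textstyle\bigwedge^{n-1-j}}\h$$
as $W$ modules. Comparing the eigenspaces of $s_i$ proves the claim, with $n_0=n-1-j$.

For each subset $S\subset\{1,\dots,\ell\}$ with $n_0$ elements put
$$Q_S(\nu)=\prod_{\alpha\in\Delta^+}\prod_{b=1}^{N-1}(\alpha^\vee(\nu)-b)\cdot\bigwedge_{a\in S}q_a(\nu/N).$$
The scalar factor is $(h_i-1)\cdots(h_i-N+1)$ times an $s_i$ invariant polynomial. The component of $q_a(\nu/N)$ in $\alpha_i^\perp$ is $s_i$ invariant, and its component along $\alpha_i$ is $h_i-N$ times an invariant. By the claim, $Q_S\in\mathscr Z(V)$.

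Put $\delta_S=(N-1)|\Delta^+|+\sum_{a\in S}m_a$ and $\zeta_S=\bigwedge_{a\in S}\zeta_a$. By \ref{4.2}, $\deg Q_S\le\delta_S$ and $Q_S(t\rho)=g_S(t)\zeta_S$ for a polynomial $g_S$ of degree exactly $\delta_S$. Moreover
$$\sum_S\delta_S=|\Delta^+|\Big((N-1)\binom{\ell}{n_0}+\binom{\ell-1}{n_0-1}\Big)=\sum_{\alpha\in\Delta^+}\sum_{b\ge1}\dim V_{b\alpha}.$$
So Lemma \ref{2.4} applies. Let $F$ be the span of the $\zeta_S$ with $\delta_S\le m$. Then $\F^m_{s\rho}(V_0)\subset F$ for all $s$, with equality whenever (6) is non-zero at $t\rho$.

If $d_j\le m$, then $F$ contains $Q_{J_j}(t\rho)$ for all $t$, hence also its leading coefficient $\bar J_j(\rho)$. By \ref{2.1}, $\dim F$ is at most the number of such $j$. Lemma \ref{2.2} now gives $F=\F^m_e(V_0)$. Finally, if (6) vanishes at $t\rho$, then $(K_s)$ fails for large $m$.
\end{proof}

\subsection{}\label{5.3}

Let $\B$ be the dual canonical basis of $V$, identified with the crystal of $V$, and let $\B_0$ be its zero weight part. We use two standard properties.

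(a) The matrix of each $x_i$ in $\B$ has entries in $\mathbb N$ \cite[Thm.\ 22.1.7]{L}.

(b) The kernel of $x_i^n$ is spanned by the $b\in\B$ with $\varepsilon_i(b)<n$ \cite[Sect.\ 5]{Ka}.

On $\B_0$ we have $\varepsilon_i\le N$. Put $\tau(b)=\{i\in I\mid\varepsilon_i(b)=N\}$.

\begin{prop}
If $(K_s)$ holds for infinitely many $s$, then $|\tau(b)|$ is constant on $\B_0$.
\end{prop}

\begin{proof}
Write $D=D_{(t-1)\rho}$, so that $D(\mu)=t\hgt\mu-\frac12(\mu,\mu)$. For $b\in\B_0$ put $R_b(t)=\sum_{n\ge0}(-D^{-1}e)^nb$. We first determine its pole at $t=N$.

By (b), the sum of the $V_0^{i,n}$ with $n<N$ is spanned by the $b$ with $i\notin\tau(b)$. Hence for $i\in\tau(b)$ the coefficient of $b$ in any element of $\mathscr Z(V)$ is divisible by $h_i-N$. So there is a polynomial matrix $A$ with
$$Q_{J_j}=\sum_{b\in\B_0}A_{bj}\prod_{i\in\tau(b)}(h_i-N)\;b.$$
Exactly $\dim V_{N\alpha_i}$ elements $b$ have $i\in\tau(b)$. By (6), $\det A(t\rho)\ne0$ for all rational $t\ge N$. Furthermore
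$$(t-N)^{|\tau(b)|}R_b(t)=\sum_j(A(t\rho)^{-1})_{jb}\,\Psi_{(t-1)\rho}(J_j),$$
because both sides solve (7) over $k(t)$ and have the same zero weight component. By Lemma \ref{3.1}, $R_b$ has a pole of order exactly $|\tau(b)|$ at $N$, and no pole at any rational $t>N$.

Next we show that the coefficient of the highest weight vector has this same order. Call $b=b^0,b^1,\dots,b^n$ a chain if each term occurs in the expansion of $e$ applied to the preceding one. Let $\mu_j$ be the weight of $b^j$. By (a), the coefficient in $R_b$ of an element $b'\in\B$ of height $n$ is $(-1)^n$ times a sum, over the chains from $b$ to $b'$, of terms
$$\frac{\text{a positive integer}}{D(\mu_1)\cdots D(\mu_n)}.$$
Let $t_0$ be the largest zero of any such denominator, for any $b\in\B_0$. All terms are positive for rational $t>t_0$, so their poles at $t_0$ cannot cancel. Hence $t_0\le N$. Then all terms are positive for $t>N$, and the order of the pole of a coefficient at $N$ is the largest order of one of its terms.

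Every chain can be prolonged to the highest weight vector, as no other element of $\B$ is killed by all the $x_i$. So the coefficient $u_b(t)$ of that vector in $R_b$ is non-zero and has a pole of order exactly $|\tau(b)|$ at $N$.

Take $m=\hgt\omega-1$. By Theorem \ref{3.3}(i), for almost all $s$ the space $\F^m_{s\rho}(V_0)$ is the kernel of the linear form $b\mapsto u_b(t)$. If this kernel is the same for infinitely many $s$, then all ratios $u_b/u_{b'}$ are constant. The orders of the poles then agree.
\end{proof}

\subsection{}\label{5.4}

\begin{lemma}
If $N\ge2$ and $|\tau(b)|$ is constant on $\B_0$, then $V$ is a hook module.
\end{lemma}

\begin{proof}
We may assume $\ell\ge2$. In this proof $1$ denotes an end node of the Dynkin diagram and $2$ its neighbour. For $K\subset I$, a $K$-component is a connected component of $\B$ under the crystal operators indexed by $K$. If $K$ is connected, $1\in K$ and $1\in\tau(b)$, then the $K$-component of $b$ is the crystal of a simple module with the same $N$, and its zero weight elements lie in $\B_0$. Call $b\in\B_0$ \emph{bad} if $1\in\tau(b)$ and its $\{1,2\}$-component has at least three elements of weight zero.

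\emph{Step 1: tableaux.} Take $\g=\mathfrak{sl}(n)$, $n\ge3$. Dualizing reverses the arrows of the crystal, which changes neither the components nor the $\varepsilon_i$ in weight zero. So by \cite{KN} we may identify $\B_0$ with the set of semistandard tableaux of shape $\kappa$ containing each of $1,\dots,n$ exactly $N$ times. Read the rows from left to right, starting with the bottom row. Then $i\in\tau(b)$ if and only if no $i+1$ precedes an $i$.

If $1\in\tau(b)$, the entries $1,2,3$ fill a diagram $(3N-a,a)$ with $0\le a\le N$. The zero weight elements of the $\{1,2\}$-component of $b$ are $b_0=b,b_1,\dots,b_a$, where the second row of $b_j$ contains $j$ twos and $a-j$ threes. One has $\varepsilon_1(b_j)=N-j$, and $2\in\tau(b_j)$ exactly when $j=a$. For $j\ge1$ the first row of $b_j$ contains a three. So if $n\ge4$ and $j\ge1$, then $3\in\tau(b_j)$ exactly when all fours lie in the first row, a condition independent of $j$.

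\emph{Step 2: there is no bad element, in any type.} Suppose $b$ is bad. Define $b_0,\dots,b_a$ in its $\{1,2\}$-component by $\varepsilon_1(b_j)=N-j$; here $a\ge2$. If $i\neq 1$ is a neighbour of $2$, Step 1 applied to the $\{1,2,i\}$-component shows that $i\in\tau(b_1)$ if and only if $i\in\tau(b_a)$. For any other $i\notin\{1,2\}$, the function $\varepsilon_i$ is constant on the $\{1,2\}$-component. Hence $\tau(b_a)=\tau(b_1)\sqcup\{2\}$, contrary to hypothesis.

\emph{Step 3: in type $A$ there is a bad element if $\kappa_2\ge2$.} Put $a=\min(N,\kappa_2)\ge2$ and $\xi=(3N-a,a)$. Then $\xi\subset\kappa$. Indeed, if $a=N$ use $\kappa_1\ge2N$, and otherwise use $\kappa_1+\kappa_2\ge Nn-N(n-3)$. It suffices to fill $\kappa/\xi$ semistandardly with $N$ copies of each of $4,\dots,n$. For $n=3$ there is nothing to do. For $n\ge4$ we have
$$\kappa_{n-2}\le\frac{Nn}{n-2}\le2N\le\xi_1,\qquad\kappa_{n-1}\le\min\Big(\frac{Nn-\kappa_1}{n-2},\kappa_2\Big)\le\xi_2,\qquad\kappa_n=0.$$
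So the columns of $\kappa/\xi$ have length at most $n-3$, and its skew Schur polynomial in $n-3$ variables is non-zero. This is a sum of Schur polynomials of degree $N(n-3)$, each of which contains the monomial with all exponents equal to $N$. The filling therefore exists.

Steps 2 and 3 settle type $A$. In types $D$ and $E$ take $b$ with $1\in\tau(b)$, and a subdiagram $K=\{1,2,i\}$ of type $A_3$. By Steps 2 and 3 the $K$-component of $b$ has shape $(4N-j,1^j)$ with $j\le2$. Then $(\mu,\alpha)\ge4N-2$ for some weight $\mu$ and root $\alpha$. This contradicts (9), since $N\ge2$.
\end{proof}

\subsection{}\label{5.5}

Now let $N=1$. Call $\mu\in\mathbb N\pi$, with support $K\subset I$, \emph{admissible} if the following two conditions hold.

(a) Each connected component of $K$ has type $A_{a-1}$ for some $a\ge2$, and the coefficients of $\mu$ along it are $a-1,\dots,2,1$, read from one of its ends.

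(b) Some $i\notin K$ is joined to at least two components of $K$, and only to their end nodes.

\begin{prop}
If $N=1$ and $W\omega$ contains an admissible weight $\mu$, then $(K_s)$ fails for $s=1$ and for all but finitely many $s$.
\end{prop}

\begin{proof}
Let $\Delta_K^+$ be the set of positive roots supported on $K$, and put $d=|\Delta^+_K|$. On a component of $K$ the weight $\mu$ is $\sum_{j=2}^a(\epsilon_1-\epsilon_j)$ in the usual coordinates. So $\mu$ is a sum of distinct positive roots, $\hgt\mu=d$ and $(\mu,\mu)=2d$. Identify the line $V_\mu$ with $k$, and for $v\in V_0$ let $\eta(v)$ be the component of $e^dv$ in $V_\mu$.

\emph{Step 1: $\eta$ is non-zero on $\F_e^d(V_0)$.} Let $\mathscr L=\bigoplus_{n\ge0}\mathscr L_n$ be the basic module of the affine Lie algebra of $\g$, with vacuum vector $\mathbf 1$. Each $\mathscr L_n$ is a finite dimensional $\g$ module whose weights have square length at most $2n$ \cite[12.6]{Kac}.

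The elements $x_j\otimes z^{-1}$ and $y_j\otimes z$, for $j\in I$, generate a copy of $\g$ whose simple coroots act on $\mathscr L$ as $h_j-1$. Under this copy $\mathbf 1$ generates the simple finite dimensional module of lowest weight $-\rho$. That module has the weight $\mu-\rho$, since $\mu$ is a sum of distinct positive roots. Hence some monomial of weight $\mu$ in the $x_j\otimes z^{-1}$ does not kill $\mathbf 1$. By \ref{5.3}(a), applied to that module, neither does the sum of all such monomials.

Thus $(e\otimes z^{-1})^d\mathbf 1\in\mathscr L_d$ has a non-zero component of weight $\mu$. Choose a $\g$ equivariant projection $\mathrm{pr}$ of $\mathscr L_d$ onto a simple summand which does not kill this component. Since $(\mu,\mu)=2d$, the weight $\mu$ is extremal in the summand, which is therefore $V$. Then $\bar J(x)=\mathrm{pr}((x\otimes z^{-1})^d\mathbf 1)$ is a covariant of degree $d$. By (5), $\bar J(\rho)\in\F^d_e(V_0)$ and $\eta(\bar J(\rho))\ne0$.

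\emph{Step 2: if $Q\in\mathscr Z(V)$ has degree at most $d$, then $\eta\circ Q$ is a scalar multiple of $\Pi=\prod_{\alpha\in\Delta_K^+}(\alpha^\vee-1)$.} The weight $\mu$ is extremal and dominant for $K$. So under the Levi subalgebra defined by $K$, the line $V_\mu$ generates the tensor product of the modules $S^a(k^a)$ over the components of $K$. The form $\eta$ factors through the projection onto this submodule. Each $s_j$ with $j\in K$ acts by $-1$ on its zero weight space, so $\eta$ kills $V_0^{j,0}$.

It follows that $(\eta\circ Q)/\Pi$ is invariant under every $s_j$ with $j\in K$. Its poles lie among the hyperplanes $\alpha^\vee=1$ with $\alpha\in\Delta^+_K$. The reflection in $\alpha$ sends this hyperplane to $\alpha^\vee=-1$, which is not in the list. So the quotient is a polynomial, and it is constant by degree.

\emph{Step 3.} Take $i$ as in (b). Since $N=1$, the definition of $\mathscr Z(V)$ gives
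$$s_i\big(Q(\nu)\big)=Q(\nu)+\frac{h_i(\nu)-1}{h_i(\nu)}\big(Q(s_i\nu)-Q(\nu)\big).$$
Put $w=t/(t-1)$. In a component of type $A_{a-1}$ joined to $i$, the positive roots not orthogonal to $\alpha_i$ take the values $1,\dots,a-1$ at $\rho$ and $2,\dots,a$ at $s_i\rho$. Taking products over these components, we get
$$\frac{\Pi(ts_i\rho)}{\Pi(t\rho)}=\prod\frac{at-1}{t-1}=\prod\big(1+(a-1)w\big)=1+w\,g(w).$$
Here $g$ is a polynomial with coefficients in $\mathbb N$, and it is non-constant by (b). By Step 2, for $\deg Q\le d$ and $t\neq 1$,
$$\eta\big(s_i(Q(t\rho))\big)=(1+g(w))\,\eta\big(Q(t\rho)\big).$$
So $\eta\circ s_i=(1+g(w))\eta$ on $\F^d_{s\rho}(V_0)$. Taking $Q=Q_{J_j}$ with $d_j\le d$ and comparing leading terms in $t$, we find from Lemma \ref{2.2} that $\eta\circ s_i=(1+g(1))\eta$ on $\F_e^d(V_0)$.

By Step 1 the two spaces differ whenever $g(w)\ne g(1)$. This holds for all but finitely many $s$. It holds for $s=1$, where $w=2$.
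\end{proof}

\subsection{}\label{5.6}

\begin{lemma}
Suppose that $N=1$ and that $V$ is neither the adjoint module nor a hook module. Then $W\omega$ contains an admissible weight.
\end{lemma}

\begin{proof}
We work up to diagram automorphisms. In type $A$ the weight $\omega=\kappa-(1^n)$ is a permutation of the concatenation of the blocks $(\kappa_j-1,-1,\dots,-1)$ of length $\kappa_j$, taken over the non-zero parts of $\kappa$. This weight is admissible with $i=\kappa_1$, since $\kappa_2\ge2$.

In types $D$ and $E$ we have $(\omega,\theta)\le3$ by (9). The table lists the dominant weights other than $0$ and $\theta$ which lie in the root lattice and satisfy this bound, each with an admissible conjugate $\mu$. The numbering is Bourbaki's, trailing zeros are omitted, and $\beta_n=\alpha_1+\alpha_3+\dots+\alpha_{2n-1}$.
$$\begin{array}{l|l|c}
\omega&\mu&i\\ \hline
D_\ell:\ (1^{2n}),\ 4\le2n\le\ell&\beta_n&2\\
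D_\ell:\ (2,1^{2n}),\ 0\le 2n\le\ell-2&\beta_n+\alpha_{\ell-1}+\alpha_\ell&\ell-2\\
D_\ell:\ (2,1^{\ell-1}),\ \ell\text{ odd}&2\alpha_1+\alpha_2+\alpha_4+\alpha_6+\dots+\alpha_{\ell-1}&3\\
E_6:\varpi_1+\varpi_6;\ E_7:\varpi_6;\ E_8:\varpi_1&\alpha_3+\alpha_5&4\\
E_6:\varpi_4;\ E_7:\varpi_3;\ E_8:\varpi_7&\alpha_2+\alpha_3+\alpha_5&4\\
E_7:2\varpi_7&\alpha_2+\alpha_5+\alpha_7&4\\
E_7:\varpi_2+\varpi_7;\ E_8:\varpi_2&\alpha_2+\alpha_3+\alpha_5+\alpha_7&4\\
E_6:\varpi_1+\varpi_3&2\alpha_1+\alpha_3+\alpha_5&4\\
E_6:3\varpi_1&\alpha_1+2\alpha_3+\alpha_5+2\alpha_6&4
\end{array}$$
In type $D$ the conjugacy is visible in coordinates. In type $E$, the weight $\mu$ in the rows for $2\varpi_7$ and $3\varpi_1$ is respectively twice and three times a weight of minimal length, as required. In the other rows $\mu$ has square length at most $8$ and is not twice a weight. Its dominant conjugate then satisfies the bound, by the Cauchy-Schwarz inequality, and is identified in the list by its length.
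\end{proof}

\subsection{}\label{5.7}

\begin{proof}[End of the proof of Theorem \ref{5.1}]
Part (ii) follows from \ref{5.3} and \ref{5.4} if $N\ge2$, and from \ref{5.5} and \ref{5.6} if $N=1$.

For (iii), note that (6) vanishes at $2\rho$ exactly when $N\ge2$. In that case $(K_1)$ fails for large $m$. If $N=1$, apply (i), \ref{5.5} and \ref{5.6}.
\end{proof}

\section{Added Remarks}

\subsection{}\label{6.1}

Formula (2) shows which feature of the adjoint module is responsible for (1) in the simply-laced case. Its non-zero weights all have the same length, so $D_{s\rho}(\mu)$ depends only on $\hgt\mu$ and can be dropped from (2).

The same reasoning applies in any type when the highest weight of $V$ is the dominant short root $\theta_s$. Take $\lambda+\rho=\frac t2(\theta_s,\theta_s)\rho^\vee$, where $t$ is not the reciprocal of a positive integer. Then Theorem \ref{3.3}(i) gives $\F^m_\lambda(V_0)=\F^m_e(V_0)$ for all $m$.

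\subsection{}\label{6.2}

Theorems \ref{3.3} and \ref{4.3} hold in all types, but we have carried out the classification only for $\g$ simply-laced. In that case, when $N\ge2$, we have not determined whether the finite set of Theorem \ref{5.1}(ii) can be non-empty.

\end{document}
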